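\documentclass{amsart}
\usepackage{amssymb}
\title{Isometric realization of metrics with singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\inner}[2]{\left\langle{#1},{#2}\right\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\begin{document}
\begin{abstract}
We determine which nowhere vanishing positive semi-definite metrics on
surfaces are locally first fundamental forms of maps into Euclidean
spaces. Nothing is assumed about the singular set. Such a smooth metric
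is induced by a $C^{1,1}$-map if and only if its Kossowski
pseudo-connection is dominated by the metric, and by a $C^\infty$-map if
and only if this inequality comes from a sum of squares. For real
analytic metrics the two conditions coincide. We prove the same criteria
in every dimension for singular points of finite type, and give global
versions on compact manifolds. In particular, Nash's theorem extends to
all Whitney metrics on compact surfaces and to all Kossowski metrics on
compact orientable surfaces, the latter being induced by wave fronts.
\end{abstract}
\maketitle

\section{Introduction}
Consider a positive semi-definite metric
\[
 d\sigma^2=E\,du^2+2F\,du\,dv+G\,dv^2
\]
with smooth (that is, $C^\infty$) coefficients on a planar domain $U$.
Its {\it singular points\/} are the zeros of $EG-F^2$. A $C^1$-map
$f:U\to\R^N$ is a {\it realization\/} of $d\sigma^2$ if its first
fundamental form $df\cdot df$ equals $d\sigma^2$. When there are no
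singular points, Nash's theorem \cite{N} gives a smooth realization for
large $N$. Singular points produce obstructions which persist for every
$N$. To see them, suppose that $E>0$, as can be arranged near any point
where $d\sigma^2\ne0$, and set
\begin{equation}\label{eq:intro}
 \delta:=EG-F^2,\qquad \gamma:=E(2F_u-E_v)-FE_u.
\end{equation}
Off the singular set, $\gamma/(2\sqrt{E^3\delta})$ is the geodesic
curvature of the $u$-curves.

\begin{Prop}\label{prop:nec}
If $d\sigma^2$ has a $C^{1,1}$-realization, then locally
$\gamma^2\le C\delta$ for a constant $C$. If it has a smooth
realization, then $\delta=\lambda_1^2+\dots+\lambda_N^2$ for smooth
functions $\lambda_a$ which generate an ideal containing $\gamma$.
\end{Prop}
\begin{proof}
The map $\lambda:=(Ef_v-Ff_u)/\sqrt E$ satisfies $|\lambda|^2=\delta$,
and $\gamma=2\sqrt E\,f_{uu}\cdot\lambda$ holds almost everywhere. Both
assertions follow, because $\gamma$ and $\delta$ are continuous.
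\end{proof}

Kossowski \cite{K} singled out the weaker condition that $\gamma$
vanishes at the singular points, now called {\it admissibility}. He
realized admissible real analytic metrics with $\delta=\lambda^2$,
$d\lambda\ne0$ and non-vanishing curvature form, locally, by wave fronts
in $\R^3$ (see also \cite{HNUY2}). Hasegawa, Honda, Naokawa, Saji,
Umehara and Yamada \cite{H} studied two classes of admissible metrics:
{\it Kossowski metrics}, for which $\delta=\lambda^2$ and $d\lambda\ne0$
near each singular point, and {\it Whitney metrics}, for which the zeros
of $\delta$ are non-degenerate minima. They showed that these classes
carry intrinsic invariants and Gauss-Bonnet formulas of wave fronts and
of cross caps, respectively. Whitney metrics were realized in $\R^3$ by
formal power series in \cite{HNUY1}. Enciso and Kamran \cite{EK}
realized certain real analytic metrics with an isolated singular point,
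after passing to a branched cover of a punctured neighborhood. These
realization results are local, are formal or real analytic, and concern
special singular points. For smooth metrics one cannot keep $\R^3$ as
the target, even locally and in the absence of singular points \cite{O}.

We prove that {\it both assertions of Proposition~\ref{prop:nec} have
local converses, for an arbitrary singular set\/}
(Theorem~\ref{thm:local}). The converses hold globally on a compact
connected surface if the metric is positive definite somewhere and has
no closed null curve (Corollary~\ref{cor:surface}). In higher dimensions
we obtain the same local and global criteria for singular points of
corank one and of finite type (Theorems~\ref{thm:local} and
\ref{thm:global}). We make no attempt to minimize $N$.

In Section~\ref{sec:def}, we formulate the two conditions and state the
theorems. The case $\delta=\lambda^2$ is treated in
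Section~\ref{sec:surface} for surfaces, where $\lambda$ is an arbitrary
smooth function, and in Section~\ref{sec:finite} for singular points of
finite type. The local theorem is proved in Section~\ref{sec:local}, and
the global one in Section~\ref{sec:global}. In Section~\ref{sec:KW}, we
realize all Whitney metrics on compact surfaces and all Kossowski
metrics on compact orientable surfaces. We also show there that the
criteria can fail along a closed null curve, and at a point where the
metric vanishes. The results quoted from the literature are stated in
the appendix.

\section{Metrics of corank one and the realization theorems}
\label{sec:def}

Let $d\sigma^2=\inner{~}{~}$ be a smooth positive semi-definite metric
on an $n$-manifold $M$ without boundary, and put $m:=n-1\ge1$. We assume
that it is of {\it corank one}, meaning that all its null spaces have
dimension at most one. For $n=2$, this says that $d\sigma^2$ vanishes
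nowhere. The {\it Kossowski pseudo-connection\/} $\Gamma(X,Y,Z)$ of
\cite{K,H} is tensorial in $X$ and $Z$, satisfies
$\Gamma(X,\phi Y,Z)=\phi\,\Gamma(X,Y,Z)+(X\phi)\inner YZ$, and is given
on coordinate vector fields by
\[
 2\Gamma(X,Y,Z)=X\inner YZ+Y\inner XZ-Z\inner XY.
\]

A local coordinate system $(x,y)=(x_1,\dots,x_m,y)$ is called
{\it transversal\/} if the matrix $h_{ij}:=\inner{\partial_i}{\partial_j}$
is positive definite, where $\partial_i:=\partial/\partial x_i$. There
is then a unique vector field $\eta$ with $dy(\eta)=1$ and
$\inner{\eta}{\partial_i}=0$ for all $i$. We set
\[
 \delta:=\inner\eta\eta,\qquad
 \gamma_{ij}:=\Gamma(\partial_i,\partial_j,\eta),\qquad
 |\gamma|^2:=\sum\gamma_{ij}^2.
\]
For $n=2$, these agree with \eqref{eq:intro} up to positive factors. A
singular point is admissible exactly when all $\gamma_{ij}$ vanish
there. A coordinate change which keeps the function $y$ preserves $\eta$
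and $\delta$, and transforms $\gamma_{ij}$ as a tensor. Using the flow
of $\eta$, we obtain by such a change an {\it orthogonal\/} coordinate
system, in which
\begin{equation}\label{eq:orth}
 d\sigma^2=h+G\,dy^2,\qquad \delta=G,\qquad
 \gamma_{ij}=-\tfrac12\partial_yh_{ij}
 \qquad\Bigl(h:=\sum h_{ij}\,dx_idx_j\Bigr).
\end{equation}

\begin{Def}
The metric satisfies {\it condition\/} (B) at $p$ if
$|\gamma|^2\le C\delta$ near $p$ for a constant $C$. It satisfies
{\it condition\/} (S) at $p$ if there are finitely many smooth function
germs $\lambda_1,\dots,\lambda_r$ at $p$ such that
$\delta=\sum\lambda_a^2$ and each $\gamma_{ij}$ belongs to the ideal
$(\lambda_1,\dots,\lambda_r)$.
\end{Def}

\begin{Lemma}\label{lem:inv}
These conditions are independent of the transversal coordinate system.
Condition {\rm(S)} holds if and only if $\delta-\epsilon|\gamma|^2$ is a
finite sum of squares of smooth germs for some $\epsilon>0$.
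\end{Lemma}
\begin{proof}
Both conditions are automatic at regular points. Near a singular point,
we compare \eqref{eq:orth} with another transversal system $(x',y')$.
The level sets of $y'$ are tangent to vector fields
$\partial_i+c_i\partial_y$. Hence, up to non-vanishing factors,
\begin{equation}\label{eq:change}
 \eta'=\partial_y-G\sum h^{ij}c_i\partial_j,\qquad \delta'=G,
\end{equation}
where $(h^{ij}):=(h_{ij})^{-1}$. So each $\gamma'_{ij}$ is a linear
combination, with smooth coefficients, of the $\gamma_{kl}$, of $G$ and
of the first derivatives of $G$. Under (S), all these lie in
$(\lambda_1,\dots,\lambda_r)$. Under (B), they are $O(\sqrt G)$ by
Fact~\ref{fact:positive}. This proves the first assertion.

If $\delta=|\lambda|^2$ and $\gamma=c\lambda$ for a smooth matrix $c$,
then $\delta-\epsilon|\gamma|^2=|(1-\epsilon c^Tc)^{1/2}\lambda|^2$ for
small $\epsilon$. For the converse, we include the
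$\sqrt\epsilon\,\gamma_{ij}$ among the $\lambda_a$.
\end{proof}

\begin{Def}
A regular curve $c$ is a {\it null curve\/} if $\inner{c'}{c'}=0$
identically. The {\it null leaf\/} of a point $p$ is the union of
$\{p\}$ and all null curves through $p$. A singular point $p$ is of
{\it finite type\/} if there is no regular curve $c$ through $p$ for
which $\inner{c'}{c'}$ vanishes to infinite order at $p$.
\end{Def}

In an orthogonal system centered at $p$, finite type means that $G(0,y)$
vanishes to finite order at $y=0$. Indeed, if $\inner{c'}{c'}$ is flat
at $p$, then so are the $x$-components of $c$ and the function
$G\circ c$.

Null curves are tangent to $\eta$. Hence a null leaf is a point, a
compact arc, a closed curve or a non-compact curve. Let $J$ be a
singular point or a compact null arc. We choose a function $y$ near $J$
such that $dy$ does not vanish on the null spaces along $J$. The flow of
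$\eta$ then gives an orthogonal system on a neighborhood of $J$ in which
\[
 J=\{0\}\times[0,\ell]\qquad(\ell\ge0).
\]

Our main results are the next two theorems.

\begin{Thm}\label{thm:local}
Let $p$ be a singular point of a smooth metric $d\sigma^2$ of corank
one. Suppose that $n=2$, or that $p$ is of finite type. Then
\begin{enumerate}
\item $d\sigma^2$ has a smooth realization near $p$ if and only if it
satisfies {\rm(S)} at $p$,
\item $d\sigma^2$ has a $C^{1,1}$-realization near $p$ if and only if it
satisfies {\rm(B)} at $p$.
\end{enumerate}
If $n=2$ and the condition holds at each point of a compact null arc,
then the corresponding realization exists on a neighborhood of that arc.
\end{Thm}

\begin{Thm}\label{thm:global}
Let $d\sigma^2$ be a smooth metric of corank one on a compact
$n$-manifold $M$. Suppose that $n=2$ and each null leaf is a point or a
compact arc, or that all singular points are of finite type. Then
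$d\sigma^2$ has a realization $M\to\R^N$ of class $C^\infty$
{\rm(}resp.\ $C^{1,1}${\rm)} for some $N$ if and only if it satisfies
{\rm(S)} {\rm(}resp.\ {\rm(B))} at every point.
\end{Thm}

The necessity follows as in Proposition~\ref{prop:nec}, from
$\delta=|df(\eta)|^2$ and $\gamma_{ij}=\partial_i\partial_jf\cdot df(\eta)$.
For the sufficiency, we shall use that a finite sum of realizable
metrics is realized by the product map, together with the following
variant of Nash's twist.

\begin{Lemma}\label{lem:sphere}
Let $\epsilon>0$. A realizable metric has a realization $\Phi$, of the
same differentiability, with $|\Phi|=\epsilon$. For each function $\rho$
we then have
\begin{equation}\label{eq:cone}
 d(\rho\Phi)\cdot d(\rho\Phi)=\epsilon^2(d\rho)^2+\rho^2\,d\Phi\cdot d\Phi.
\end{equation}
\end{Lemma}
\begin{proof}
We wrap each of the $N$ coordinate lines of the target isometrically
around a circle of radius $\epsilon/\sqrt N$. The identity follows from
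$\Phi\cdot d\Phi=0$.
\end{proof}

\begin{Def}
Let $J$ be a singular point or a compact null arc. The metric is
{\it simple along $J$\/} if, in a transversal system around $J$, one has
$\delta=\lambda^2$ for a smooth function $\lambda$ which divides all
$\gamma_{ij}$.
\end{Def}

\section{Simple metrics on surfaces}\label{sec:surface}

\begin{Thm}\label{thm:simple}
A metric on a surface which is simple along $J$ has a smooth realization
near $J$.
\end{Thm}

As in the proof of the Janet-Cartan theorem, we let a curve evolve in
the direction of $y$. Its velocity is $\lambda V$, where $V$ depends on
the curvature of the curve. This loses two derivatives, and the equation
is ill-posed in general. However, it suffices to solve it modulo
$\lambda^7$, because \eqref{eq:cone} absorbs such an error. The next
lemma changes $V$ modulo $\lambda^7$ so that $\lambda V$ regains the two
derivatives. It uses a covering adapted to the size of $\lambda$, in the
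manner of Whitney's extension theorem and of Fefferman and Phong
\cite{FP}.

We denote by $\|\cdot\|_s$ the $C^s$-norm of functions of $x\in[-1,1]$.

\begin{Lemma}\label{lem:T}
Let $I$ be a compact interval, and $\lambda(x,y)$ a smooth function with
compact support in $(-1/2,1/2)\times\R$. For $y\in I$ and smooth
$k:[-1,1]\to[1/4,1]$, there are linear operators $T=T_{y,k}$ on
$C^\infty([-1,1])$ with the following properties.
\begin{enumerate}
\item For each integer $s\ge7$,
\[
 \|T\phi\|_s+\|\lambda\,T\phi\|_{s+2}\le C_s\|\phi\|_s,
\]
where $C_s$ depends only on $s$ and on a bound for the $C^{s+2}$-norm of
$\lambda$. The operator $T_{y,k}-T_{y,k'}$ satisfies the same estimate
with an extra factor $\|k-k'\|_0$.
\item If $k$ and $\phi$ are $C^j$-maps from $I$ to $C^\infty([-1,1])$,
where $0\le j\le\infty$, then there are such $C^j$-maps $\psi_1$,
$\psi_2$ with
\[
 T\phi-\phi=\lambda^7\psi_1,\qquad
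 \lambda k\,(T\phi-\phi)=\partial_x(\lambda^7\psi_2).
\]
\end{enumerate}
\end{Lemma}
\begin{proof}
Put $\rho:=|\lambda|^{1/2}+|\lambda_x|$. For a point $p=(x_0,y_0)$ with
$r:=\rho(p)>0$, consider the boxes
\begin{align*}
 B&:=\{|x-x_0|\le cr,\ |y-y_0|\le c^2r^2\},\\
 B^*&:=\{|x-x_0|\le 4cr,\ |y-y_0|\le c^2r^2\}.
\end{align*}
On $B^*$ we have $\lambda=\lambda(p)+\lambda_x(p)(x-x_0)+O(c^2r^2)$ and
$\lambda_x=\lambda_x(p)+O(cr)$. We fix a small $c>0$, depending only on
a bound for the $C^2$-norm of $\lambda$. Then $r/2\le\rho\le2r$ on
$B^*$, and one of two cases occurs.
\begin{itemize}
\item[(a)] $|\lambda(p)|>2cr^2$. Then $|\lambda|\ge cr^2/2$ on $B$.
\item[(b)] $|\lambda(p)|\le2cr^2$. Then $|\lambda_x(p)|\ge9r/10$. So
$|\lambda_x|\ge r/2$ on $B^*$, the zeros of $\lambda$ in $B^*$ form a
graph $x=\xi(y)$ with $|\xi-x_0|<3cr$, and $|\lambda|\ge cr^2/2$ on the
part of $B^*$ where $|x-x_0|\ge3cr$.
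\end{itemize}
Since $\rho$ varies slowly, there is a partition of unity $\{\chi_B\}$
on $\{\rho>0\}$, subordinate to a locally finite family of such boxes,
for which the $B^*$ have bounded overlap and
$\partial_x^i\partial_y^l\chi_B=O(r^{-i-2l})$ (cf.\ \cite[\S1.4]{Ho}).

We multiply $\phi$ by a fixed cutoff function equal to $1$ on
$[-1/2,1/2]$, and convolve it with $r^{-1}\theta(x/r)$. Here $\theta$ is
a real Schwartz function whose Fourier transform equals $1$ near $0$.
Call the result $\phi_r$. In case (a), we set $\phi_B:=\phi_r$. In case
(b), we let $\phi_B$ be the sum of $\phi_r$ and the Taylor polynomial of
degree $6$ of $\phi-\phi_r$ at $\xi(y)$. Suppose that $\|\phi\|_s\le1$
with $s\ge7$. The usual estimates for mollifiers give, on $B^*$,
\begin{equation}\label{eq:moll}
 \partial_x^i(\phi_B-\phi)=O(r^{s-i})\quad(i\le s),\qquad
 \partial_x^i\phi_B=O(r^{s-i})\quad(i>s).
\end{equation}

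Next we take non-negative bump functions of $(x-x_0)/(cr)$ of a fixed
shape: one supported in $(-1,1)$ in case (a), and two supported in
$(-4,-3)$ and $(3,4)$ in case (b). Let $b_B$ be the linear combination
of them for which
\[
 e_B:=\chi_B(\phi_B-\phi)+b_B
\]
satisfies $\int\lambda ke_B\,dx=0$ and, in case (b), also
$\int_{-1}^{\xi(y)}\lambda ke_B\,dx=0$. (We set $e_B:=0$ if
$|y-y_0|>c^2r^2$.) By (a) and (b), the integral of $\lambda k$ against
each bump function is comparable to $r^3$ in absolute value. So the
coefficients of $b_B$ are $O(r^s)$, and they change by
$O(r^s\|k-k'\|_0)$ when $k$ is replaced by $k'$. We define
\[
 T\phi:=\phi+\sum_Be_B.
\]

To prove (2), put $\tau_B:=\int_{-1}^x\lambda ke_B\,dx$. The functions
$e_B$ and $\tau_B$ are supported in $B$ in case (a). In case (b), they
are supported in $B^*$ and vanish to order at least $7$ on $x=\xi(y)$.
Hence both are divisible by $\lambda^7$. Each differentiation in $x$ or
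$y$, and each division by $\lambda$, costs only a fixed power of $r$. On
the other hand, \eqref{eq:moll} applies for every $s$ to $\phi$ and to
its $y$-derivatives of order at most $j$. Thus each derivative of
$e_B/\lambda^7$ and $\tau_B/\lambda^7$, of order at most $j$ in $y$, is
$O(r)$. The overlap is bounded, and only finitely many boxes have $r$
above a given positive number. So $\psi_1:=\sum e_B/\lambda^7$ and
$\psi_2:=\sum\tau_B/\lambda^7$ converge uniformly with all these
derivatives, which proves (2). This also shows that $T\phi-\phi$
vanishes with all its $x$-derivatives where $\rho=0$.

To prove (1), let $\|\phi\|_s\le1$. By \eqref{eq:moll}, $\|T\phi\|_s$ is
bounded. Near a point where $\chi_B\ne0$, we can write
\[
 T\phi=\phi_B+\sum_{B'}\bigl(\chi_{B'}(\phi_{B'}-\phi_B)+b_{B'}\bigr).
\]
By \eqref{eq:moll}, $\partial_x^i(\phi_{B'}-\phi_B)=O(r^{s-i})$ on
$B\cap B'$ for every $i$. Hence $\partial_x^{s+1}T\phi=O(\rho^{-1})$ and
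$\partial_x^{s+2}T\phi=O(\rho^{-2})$. Since $|\lambda|\le\rho^2$ and
$|\lambda_x|\le\rho$, the Leibniz rule bounds
$\|\lambda T\phi\|_{s+2}$. The estimate for $T_{y,k}-T_{y,k'}$ follows
in the same way, because only the $b_B$ depend on $k$.
\end{proof}

\begin{Prop}\label{prop:approx}
If a metric $d\sigma^2$ on a surface is simple along $J$, then there is
a smooth map $f$ from a neighborhood of $J$ into $\R^4$ such that
$df\cdot df-d\sigma^2$ is divisible by $\lambda^7$.
\end{Prop}
\begin{proof}
{\it Step 1: normalization.}
We take an orthogonal system such that
\[
 d\sigma^2=E\,dx^2+\lambda^2dy^2,\qquad E_y=2\kappa\lambda,\qquad E(x,0)=1,
\]
and $J=\{0\}\times[0,\ell]$. Let $I$ be a slightly larger interval than
$[0,\ell]$, and let $t>0$ be small. We pull back $t^{-2}d\sigma^2$ by
$(x,y)\mapsto(tx,ty)$ if $\ell=0$, and by $(x,y)\mapsto(tx,y)$ if
$\ell>0$. In both cases $\kappa$ becomes $O(t)$ with all its
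derivatives. In the first case, $\lambda$ becomes $\lambda(tx,ty)$. In
the second, it becomes
\[
 t^{-1}\lambda(0,y)+t^{-1}\bigl(\lambda(tx,y)-\lambda(0,y)\bigr).
\]
Here the second term has derivatives bounded independently of $t$. The
first vanishes on $[0,\ell]$, so it is flat at the end points. We can
therefore cut it off outside a small neighborhood of $[0,\ell]$,
depending on $t$, so that its $C^{10}$-norm is at most $1$. Finally, we
multiply $\lambda$ and $\kappa$ by a fixed cutoff function, supported in
$(-1/2,1/2)\times I$ and equal to $1$ near $J$, and put
$E:=1+2\int_0^y\kappa\lambda\,dy$.

These cutoffs do not change the metric near $J$. Now $\lambda$ is as in
Lemma~\ref{lem:T}, and in the $C^{10}$-norm we have $\lambda=O(1)$,
$\kappa=O(t)$ and $E-1=O(t)$.

{\it Step 2: the equations.}
We look for $f=(X,u):[-1,1]\times I\to\R\times\R^3$ with
\[
 u_y=\lambda V,\qquad X_x=A:=\sqrt{E-|u_x|^2}.
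\]
Put $P:=u_x/A$, $\vartheta:=X_y+P\cdot u_y$ and
\[
 R_1:=P_x\cdot V+\kappa/A,\qquad R_2:=|V|^2+(P\cdot V)^2-1.
\]
Since $A_y=\kappa\lambda/A-P\cdot u_{xy}$, we have
$\vartheta_x=\lambda R_1$. Moreover,
\begin{equation}\label{eq:error}
 |f_x|^2=E,\quad f_x\cdot f_y=A\vartheta,\quad
 |f_y|^2=\lambda^2(1+R_2)+\vartheta(\vartheta-2\lambda P\cdot V).
\end{equation}
So it suffices to make $\vartheta$ and $R_2$ divisible by $\lambda^7$.
For a large constant $\omega$, we write
\begin{gather*}
 u=(x^2/4,0,0)+v,\qquad V=\alpha e_1+\beta e,\\
 e_1:=(1,0,0),\qquad e:=(0,\cos\omega y,\sin\omega y).
\end{gather*}
Then $R_1$ and $R_2$ are smooth functions of $x$, $e$, $\alpha$, $\beta$
and $\zeta:=(\kappa,E-1,E_x,v_x,v_{xx})$. At $\zeta=0$ they are
\[
 R_1=k_0\alpha,\qquad R_2=(1+|P|^2)\alpha^2+\beta^2-1,
\]
where $k_0:=\frac12(1-x^2/4)^{-3/2}\in[1/2,4/5]$. By the implicit
function theorem, the system $R_1=R_2=0$ has for small $\zeta$ a smooth
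solution $(\hat\alpha,\hat\beta)(x,e,\zeta)$, equal to $(0,1)$ at
$\zeta=0$. In place of this solution, we use
\begin{equation}\label{eq:feedback}
 \beta:=1+T_{y,1}(\hat\beta-1),\qquad \alpha:=T_{y,k}\phi,
\end{equation}
where
\[
 k:=P_x\cdot e_1,\qquad \phi:=-(\kappa/A+\beta P_x\cdot e)/k.
\]
With $Q(y,v):=\lambda(V-e)$, the equation $u_y=\lambda V$ becomes
\begin{equation}\label{eq:ode}
 v_y=\lambda e+Q(y,v),\qquad v|_{y=0}=0.
\end{equation}

{\it Step 3: solution of \eqref{eq:ode}.}
We fix $\epsilon_0>0$ so that $\hat\beta$ is defined and $k\in[1/4,1]$
whenever $\|v\|_9\le\epsilon_0$ and $t\le\epsilon_0$. Both $\hat\beta-1$
and $\phi$ vanish at $\zeta=0$. Hence Lemma~\ref{lem:T}\,(1) and the
standard tame estimates for products and compositions give, for such $t$
and such smooth $v$, $v'$,
\begin{align*}
 \|Q(y,v)\|_{s+2}&\le C_s(\|v\|_{s+2}+t)\qquad(s\ge7),\\
 \|Q(y,v)-Q(y,v')\|_9&\le C_7\|v-v'\|_9.
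\end{align*}
Integrating by parts, we also have
$\|\int_0^y\lambda e\,dy\|_{s+2}\le C_s/\omega$. The constant $C_7$ is
independent of $t$ and $\omega$. Consider the Picard iterates
\[
 v_0:=0,\qquad v_{i+1}:=\int_0^y\bigl(\lambda e+Q(y,v_i)\bigr)dy.
\]
We fix $t$ and $\omega$ so that
$(t+C_7/\omega)\exp(C_7|y|)\le\epsilon_0$ on $I$. By induction, all
$v_i$ are defined and satisfy
\[
 \|v_i(y)\|_{s+2}+t\le(t+C_s/\omega)\exp(C_s|y|)\qquad(s\ge7).
\]
By the Lipschitz estimate they converge in $\|\cdot\|_9$, uniformly in
$y$. By interpolation they converge in every $\|\cdot\|_s$. The limit
$v$ is a continuous map $I\to C^\infty([-1,1],\R^3)$ solving
\eqref{eq:ode}. By Lemma~\ref{lem:T}\,(2), if this map is of class
$C^j$, then it is of class $C^{j+1}$. So $v$ is smooth in $(x,y)$.

{\it Step 4: the errors.}
We apply Lemma~\ref{lem:T}\,(2) to \eqref{eq:feedback}. Modulo
$\lambda^7$, we get $\beta\equiv\hat\beta$, and hence
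$\alpha\equiv\phi\equiv\hat\alpha$. Thus $R_2\equiv0$. Moreover,
$\lambda R_1=\lambda k(\alpha-\phi)=\partial_x(\lambda^7\psi_2)$. We
choose the function $X(0,y)$, which is still free, so that
$\vartheta=\lambda^7\psi_2$ on $x=0$. Then $\vartheta=\lambda^7\psi_2$
everywhere, and \eqref{eq:error} gives the conclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
In an orthogonal system, we set
\[
 d\tau^2:=d\sigma^2-\bigl(d(\lambda^3)\bigr)^2-\lambda^6(dx^2+dy^2).
\]
Its coefficients agree with those of $d\sigma^2$ modulo $\lambda^4$. So
its function $\delta$ equals $\lambda^2$ modulo $\lambda^4$, and its
function $\gamma$ is divisible by $\lambda$. Since $\lambda=0$ on $J$,
the tensor $d\tau^2$ is a metric near $J$ which is simple along $J$,
with the same $\lambda$ up to a positive factor.
Proposition~\ref{prop:approx} gives a map $f$ with
$df\cdot df=d\tau^2+\lambda^7q$ for a smooth tensor $q$. The tensor
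$dx^2+dy^2-\lambda q$ is positive definite near $J$. By
Fact~\ref{fact:nash} and Lemma~\ref{lem:sphere}, it has a smooth
realization $\Phi$ with $|\Phi|=1$. By \eqref{eq:cone}, the map
$(f,\lambda^3\Phi)$ realizes $d\sigma^2$.
\end{proof}

\section{Simple metrics of finite type}\label{sec:finite}

\begin{Thm}\label{thm:finite}
A metric on an $n$-manifold which is simple at a singular point $p$ of
finite type has a smooth realization near $p$.
\end{Thm}

We write $d\sigma^2=h+\lambda^2dy^2$ in an orthogonal system centered at
$p$, and denote by $k$ the order of vanishing of $\lambda(0,y)$. Let
$\A$ be the ring of smooth germs $\phi$ such that $\lambda$ divides
$\phi_y$. It contains the $x_i$, the $h_{ij}$ and the germs
\[
 w_j:=\int_0^y\lambda\,y^j\,dy\qquad(j=0,\dots,k).
\]
We shall show that $d\sigma^2$ is the pull-back of a Riemannian metric
by the map $W:=(x,w_0,\dots,w_k)$. The first part of the next lemma says
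that $W$ is a versal opening of $(x,w_0)$ in the sense of Ishikawa
\cite{I}.

\begin{Lemma}\label{lem:opening}
Each $\phi\in\A$ has the form $\tilde\phi\circ W$ with a smooth germ
$\tilde\phi$. If $\phi=\int_0^y\lambda\alpha\,dy$ and
$\alpha(0,y)=\sum_{j=0}^k\alpha_jy^j+O(y^{k+1})$, then one can take
$\tilde\phi$ with linear part $\sum\alpha_jw_j$.
\end{Lemma}
\begin{proof}
Let $\m\subset\A$ be the ideal of germs vanishing at the origin. For
$\phi=\int_0^y\lambda\alpha\,dy$, we claim that
\begin{equation}\label{eq:mod}
 \psi:=\phi-\sum\alpha_jw_j\in x_1\m+\dots+x_m\m+w_0\m.
\end{equation}
On the $y$-axis, $\psi=O(y^{2k+2})$, while $w_0$ and $\lambda$ have
orders $k+1$ and $k$. So there is a smooth $\beta(y)$ such that
$\psi-w_0\int_0^y\lambda\beta\,dy$ vanishes on that axis. This
difference has the form $\int_0^y\lambda\mu\,dy$ with $\mu(0,y)=0$.
Writing $\mu=\sum x_i\mu_i$, we get \eqref{eq:mod}.

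The germ $(x,w_0)$ is finite and of corank one, and $\A$ is its
ramification module. By Fact~\ref{fact:ishikawa}, $\A$ is finitely
generated over the local ring of smooth functions of $(x,w_0)$. Every
element of $\A$ is the sum of a function of $x$ and a germ
$\int_0^y\lambda\alpha\,dy$. So \eqref{eq:mod} and Nakayama's lemma show
that $1,w_0,\dots,w_k$ generate this module. This proves the first
assertion. Applying it to the factors in \eqref{eq:mod}, we get the
second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $V(t)$ be the unit vector in the direction of $(1,t,\dots,t^k)$. Its
Taylor coefficients $V_0,\dots,V_k$ at $t=0$ are linearly independent.
For $\epsilon>0$, we set
\begin{gather*}
 u:=\int_0^y\lambda\,V(y/\epsilon)\,dy,\qquad
 \chi_i:=\int_0^yu_y\cdot\partial_iu\,dy,\\
 b_{ij}:=\partial_i\chi_j+\partial_j\chi_i-\partial_iu\cdot\partial_ju.
\end{gather*}
Since $|u_y|^2=\lambda^2$, a direct calculation gives
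\begin{equation}\label{eq:pull}
 d\sigma^2=\sum(h_{ij}+b_{ij})\,dx_idx_j+du\cdot du-2\sum dx_i\,d\chi_i.
\end{equation}
We have $b_{ij}(0)=0$ and
$\partial_yb_{ij}=2u_y\cdot\partial_i\partial_ju$. So all functions on
the right-hand side of \eqref{eq:pull} belong to $\A$. Replacing them by
the germs given by Lemma~\ref{lem:opening}, we get a smooth symmetric
tensor $S$ near the origin of $\R^m\times\R^{k+1}$ with
$W^*S=d\sigma^2$.

The linear part of $\tilde u$ is $\sum\epsilon^{-j}V_jw_j$. Moreover,
$\chi_i=\int_0^y\lambda\alpha\,dy$ with
\[
 \alpha(0,y)=\epsilon\,V(y/\epsilon)\cdot
 \int_0^{y/\epsilon}\partial_i\lambda(0,\epsilon t)\,V(t)\,dt,
\]
so the coefficient of $w_j$ in the linear part of $\tilde\chi_i$ is
$O(\epsilon^{1-j})$. Hence the value of $S$ at the origin on a vector
$(\xi,a_0,\epsilon a_1,\dots,\epsilon^ka_k)$ is
\[
 \sum h_{ij}(0)\xi_i\xi_j+\Bigl|\sum a_jV_j\Bigr|^2+O(\epsilon)\,|\xi|\,|a|.
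\]
For small $\epsilon$, the tensor $S$ is therefore a Riemannian metric
near the origin. We compose $W$ with a realization of $S$ given by
Fact~\ref{fact:nash}.
\end{proof}

\section{Local realization of metrics of corank one}\label{sec:local}

Let $J$ be the point or the arc in Theorem~\ref{thm:local}. We work in
an orthogonal system \eqref{eq:orth} with $J=\{0\}\times[0,\ell]$.

\begin{proof}[Proof of Theorem \ref{thm:local}\,{\rm(1)}]
We multiply the local functions in (S) by cutoff functions whose squares
sum to $1$ near $J$. This gives, on a neighborhood of $J$,
\[
 G=\sum_{a=1}^r\lambda_a^2,\qquad \partial_yh=\sum_{a=1}^r\lambda_a\kappa_a,
\]
where the $\kappa_a$ are smooth quadratic forms in $dx$. In the case of
finite type, we apply a constant orthogonal transformation to
$(\lambda_1,\dots,\lambda_r)$ so that every $\lambda_a(0,y)$ vanishes to
finite order. Now
\[
 d\sigma^2=\sum_{a=1}^r(h_a+\lambda_a^2\,dy^2),\qquad
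 h_a:=\frac1r\,h(x,0)+\int_0^y\lambda_a\kappa_a\,dy.
\]
Since $\lambda_a=0$ on $J$, each $h_a$ is positive definite near $J$. So
each summand is simple along $J$, and Theorem~\ref{thm:simple} or
Theorem~\ref{thm:finite} applies to it.
\end{proof}

Under condition (B), the part of $G$ which is not a sum of squares is
handled by the next lemma.

\begin{Lemma}\label{lem:C11}
Let $G\ge0$ be a smooth function vanishing on $J$. Then
$|dx|^2+G\,dy^2$ has a $C^{1,1}$-realization near $J$.
\end{Lemma}
\begin{proof}
We may assume that $G$ has compact support in $\R^n$ and that $G\le1$.
By Fact~\ref{fact:positive}, $|dG|^2\le CG$, so $\sqrt G$ is Lipschitz.
By Lemma~\ref{lem:sphere}, the metric $(1-G)^2|dx|^2+\epsilon^2(dG)^2$
has a smooth realization. It remains to realize the difference
\[
 q:=G(2-G)|dx|^2+G\,dy^2-\epsilon^2(dG)^2.
\]
For small $\epsilon$, the eigenvalues of $q$ lie between $G/2$ and $2G$.
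Its first derivatives are $O(\sqrt G)$, and its higher derivatives are
bounded.

We take a Whitney covering of $\{G>0\}$ by balls $B_k$ with centers
$p_k$ and radii $r_k=c\sqrt{G(p_k)}$, where $c$ is small. It splits into
finitely many families of disjoint balls, and there are functions
$\chi_k$ supported in $B_k$ with $\sum\chi_k^2=1$ and
$\partial^j\chi_k=O(r_k^{-j})$. For small $\epsilon$, the tensor
\[
 q':=q-\epsilon^2\sum r_k^4(d\chi_k)^2
\]
has eigenvalues at least $G/4$, and $\partial^jq'=O(r_k^{2-j})$ on the
double of $B_k$. After rescaling to a fixed ball, the metrics
$r_k^{-4}q'$ are thus uniformly positive definite and bounded in
$C^\infty$. By Fact~\ref{fact:nash} and Lemma~\ref{lem:sphere}, they
have realizations $\Phi_k$ on $B_k$, in a common Euclidean space, with
$|\Phi_k|=\epsilon$ and $\partial^j\Phi_k=O(r_k^{-j})$ for $j\le2$.

By \eqref{eq:cone}, the maps $u_k:=r_k^2\chi_k\Phi_k$ satisfy
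$\sum du_k\cdot du_k=q$. We add the $u_k$ within each family and take
the product over the families. The resulting map $u$ realizes $q$ on
$\{G>0\}$, and $|u|\le CG$, $|du|\le C\sqrt G$, $|\partial^2u|\le C$.
Its extension by zero is a $C^{1,1}$-realization of $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}\,{\rm(2)}]
By (B), for small $\epsilon>0$ the function
$G_1:=\epsilon|\gamma|^2+G^2$ satisfies $G_1\le G$ near $J$, and
$h-\epsilon|dx|^2$ is positive definite there. We write
\[
 d\sigma^2=\bigl(h-\epsilon|dx|^2+G_1\,dy^2\bigr)
          +\bigl(\epsilon|dx|^2+(G-G_1)\,dy^2\bigr).
\]
The first summand satisfies (S). Since $G^2\le G_1\le G$, it has the
same null curves as $d\sigma^2$, and is of finite type wherever
$d\sigma^2$ is. So it has a smooth realization near $J$ by (1). A
constant multiple of the second summand is covered by
Lemma~\ref{lem:C11}.
\end{proof}

\begin{Exa}
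The metric $(1+xy)\,dx^2+(x^2+y^2)^2dy^2$ is admissible at the origin
but violates (B). So admissibility alone does not give a
$C^{1,1}$-realization.
\end{Exa}

\begin{Exa}
Let $G:=x_1^4x_2^2+x_1^2x_2^4+y^6-3x_1^2x_2^2y^2$ be Motzkin's form,
which is non-negative but is not a sum of squares of cubic forms. The
metric $|dx|^2+G\,dy^2$ is of finite type and satisfies (B), but Taylor
expansion shows that it violates (S) at the origin. So it has a
$C^{1,1}$-realization there and no smooth one.
\end{Exa}

\begin{Exa}
The metrics of \cite{EK} have the form $h+(|x|^2+y^{2l})F\,dy^2$ with
$F>0$. By Theorem~\ref{thm:local}, such a metric has a smooth
realization on a full neighborhood of the origin, without branching, if
and only if $\partial_yh(0,y)=O(y^l)$.
\end{Exa}

\section{Global realization on compact manifolds}\label{sec:global}

In this section $M$ is compact. A realization is constant on each null
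leaf, so it cannot be cut off by arbitrary functions. We therefore split
off the metric induced by an auxiliary map $Z$, and use only cutoff
functions which factor through $Z$.

\begin{Lemma}\label{lem:glue}
Let $Z:M\to\R^D$ be smooth. Suppose that
$d\tau^2:=d\sigma^2-dZ\cdot dZ$ has a realization of class $C^\infty$
{\rm(}resp.\ $C^{1,1}${\rm)} near each fiber of $Z$. Then $d\sigma^2$
has a realization $f$ of the same class on $M$, such that $Z$ is a
smooth function of $f$.
\end{Lemma}
\begin{proof}
By compactness, $Z(M)$ is covered by finitely many balls $B_a$ such that
$d\tau^2$ is realizable on $Z^{-1}(B_a)$. We take $\chi_a$ supported in
$B_a$ with $\sum\chi_a^2=1$ on $Z(M)$. For small $\epsilon$, the tensor
$|dz|^2-\epsilon^2\sum(d\chi_a)^2$ on $\R^D$ is positive definite. Let
$\iota$ be an isometric embedding for it of a ball containing $Z(M)$.
Let $\Phi_a$ be a realization of $d\tau^2$ on $Z^{-1}(B_a)$ with
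$|\Phi_a|=\epsilon$. By \eqref{eq:cone}, the product of $\iota\circ Z$
and the maps $(\chi_a\circ Z)\Phi_a$, extended by zero, has the required
properties.
\end{proof}

\begin{Lemma}\label{lem:subtract}
Let $Z:M\to\R^D$ be a smooth map such that $dZ(\eta)$ is divisible by
$\delta$ near each singular point. For small $t>0$, the tensor
$d\tau^2:=d\sigma^2-t^2dZ\cdot dZ$ satisfies
$d\sigma^2/2\le d\tau^2\le d\sigma^2$, and it inherits each of
{\rm(B)} and {\rm(S)} from $d\sigma^2$.

If $d\sigma^2$ is a Kossowski metric, it is enough that $dZ(\eta)$
vanishes on the singular set, and $d\tau^2$ is again a Kossowski metric.
\end{Lemma}
\begin{proof}
By \eqref{eq:change}, the hypothesis does not depend on the coordinates.
By compactness, we may work in one orthogonal system. In both cases, $G$
divides the product of any two components of $Z_y$. This gives the
inequalities. It also shows that the function $\delta$ of $d\tau^2$,
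\[
 G-t^2|Z_y|^2-t^4\sum\tilde h^{ij}(\partial_iZ\cdot Z_y)(\partial_jZ\cdot Z_y),
\]
is a positive smooth multiple of $G$. Here $(\tilde h^{ij})$ is the
inverse of $(h_{ij}-t^2\partial_iZ\cdot\partial_jZ)$. The field $\eta$
of $d\tau^2$ equals $\partial_y$ modulo the components of $Z_y$, and
$\Gamma(\partial_i,\partial_j,\partial_y)$ changes by
$-t^2\partial_i\partial_jZ\cdot Z_y$. So $\gamma_{ij}$ is unchanged
modulo the components of $Z_y$, which proves the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Under either assumption, each null leaf $J$ is a point or a compact arc.
We take an orthogonal system on a closed box containing
$J=\{0\}\times[0,\ell]$ in its interior, and set
\begin{equation}\label{eq:z}
 z:=\Bigl(x,\ \int_0^yG\,dy\Bigr).
\end{equation}
Since $G\ge0$, each fiber of $z$ lies in a null leaf, and $z^{-1}(0)=J$.
So there is a function $\chi$ on the target of $z$ which equals $1$ near
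$0$ and vanishes near the image of the boundary of the box. The map
$\chi(z)\,(1,z)$ extends by zero to a smooth map on $M$, and equals
$(1,z)$ on a neighborhood of $J$. Finitely many of these neighborhoods
cover $M$. Let $Z$ be the product of the corresponding maps.

Each fiber of $Z$ lies in a null leaf, and Lemma~\ref{lem:subtract}
applies to $Z$. The resulting metric $d\tau^2$ is comparable to
$d\sigma^2$, so it has the same null leaves and the same singular points
of finite type. By Theorem~\ref{thm:local}, and by Fact~\ref{fact:nash}
at regular points, it is realizable near each null leaf. It remains to
apply Lemma~\ref{lem:glue} to $tZ$.
\end{proof}

\begin{Cor}\label{cor:surface}
Let $d\sigma^2$ be a nowhere vanishing smooth positive semi-definite
metric on a compact connected surface. Suppose that it is positive
definite somewhere and has no closed null curve. Then it has a smooth
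realization if and only if it satisfies {\rm(S)}, and a
$C^{1,1}$-realization if and only if it satisfies {\rm(B)}.
\end{Cor}
\begin{proof}
We have to exclude non-compact null leaves. The null spaces extend to a
smooth line field on a compact neighborhood $M_0\ne M$ of the singular
set, with smooth boundary. We orient this field on a double cover of
$M_0$ and cut it off near the boundary. This gives a flow on a closed
surface, with stationary points in each component, but none over the
singular set. A non-compact null leaf would give a half-orbit lying over
the singular set. Its limit set contains a minimal set, which is a
closed orbit by Fact~\ref{fact:schwartz}. This orbit projects to a
closed null curve, a contradiction.
\end{proof}

\begin{Cor}
For a real analytic metric on a surface, {\rm(B)} implies {\rm(S)}.
Hence, in Theorem~\ref{thm:local} with $n=2$ and in
Corollary~\ref{cor:surface}, a real analytic metric has a smooth
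realization if and only if $\gamma^2\le C\delta$ holds locally.
\end{Cor}
\begin{proof}
For small $\epsilon$, the analytic germ $\delta-\epsilon\gamma^2$ is
non-negative. So Fact~\ref{fact:positive} and Lemma~\ref{lem:inv} give
(S).
\end{proof}

\section{Kossowski metrics and Whitney metrics}\label{sec:KW}

Both classes consist of metrics of corank one (cf.\ \cite{H}). They
satisfy (S) with one square and with two squares, respectively.

\begin{Thm}
Every Whitney metric on a compact surface is the first fundamental form
of a smooth map into a Euclidean space.
\end{Thm}
\begin{proof}
By the Morse lemma, $\delta=\lambda_1^2+\lambda_2^2$ for a coordinate
system $(\lambda_1,\lambda_2)$ centered at a given singular point. By
admissibility, $\gamma$ vanishes there, so it belongs to
$(\lambda_1,\lambda_2)$. There are no null curves, and
Theorem~\ref{thm:global} applies.
\end{proof}

A Kossowski metric may have closed null curves, as the metric of a cone
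does. They need a separate argument.

\begin{Lemma}\label{lem:circle}
A Kossowski metric has a smooth realization near each two-sided closed
null curve.
\end{Lemma}
\begin{proof}
We take coordinates $(x,y)$, with $y\in\R/2\pi\boldsymbol Z$, such that
the curve is $\{x=0\}$ and $E=1$. Then $F=G=G_x=0$ on $x=0$, and
admissibility gives $F_x=0$ there. Hence $d\sigma^2=dx^2+x^2q$ for a
smooth tensor $q$, and $q(\partial_y,\partial_y)>0$ on $x=0$ because
$d\lambda\ne0$. Substituting $x+cx^3$ for $x$ adds $6c\,dx^2$ to $q$
along $x=0$. So we may assume that $q$ is positive definite. If $\Phi$
realizes $q$ and $|\Phi|=1$, then $x\Phi$ realizes $d\sigma^2$.
\end{proof}

A smooth map $f$ of a surface into $\R^N$ is a {\it wave front\/} if
there is a smooth field $\nu$ of $2$-planes along $f$, containing the
image of $df$, such that $(f,\nu)$ is an immersion.

\begin{Thm}\label{thm:K}
Every Kossowski metric on a compact orientable surface is the first
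fundamental form of a wave front in a Euclidean space.
\end{Thm}
\begin{proof}
Since $\gamma=0$ on the singular set and $d\lambda\ne0$ there, $\lambda$
divides $\gamma$, and (S) holds. The singular set is a finite union of
circles. So each null leaf is a point, a compact arc or a two-sided
circle. We construct $Z$ as in the proof of Theorem~\ref{thm:global},
keeping the boxes around regular points away from the singular set. Near
a singular leaf which is a point or an arc, we replace \eqref{eq:z} by
\[
 z:=\Bigl(x,\ \int_0^y\lambda^2dy,\ \int_0^y\lambda\,dy,\
 \int_0^y\lambda y\,dy\Bigr).
\]
Near a null circle we use $z:=(x,x\cos y,x\sin y)$ in the coordinates of
Lemma~\ref{lem:circle}, and there we let $\lambda$ denote $x$. By
Lemma~\ref{lem:subtract}, $d\sigma^2-t^2dZ\cdot dZ$ is a Kossowski
metric with the same null leaves. It is realizable near each of them by
Theorem~\ref{thm:local} and Lemma~\ref{lem:circle}. So
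Lemma~\ref{lem:glue} gives a smooth realization $f$ of $d\sigma^2$.

Near each singular point, one of the above maps $z$ equals $\Pi\circ f$
for a smooth map $\Pi$. We can write $f_y=\lambda V$. At the singular
point, $d\Pi$ sends $f_x$, $V$, $V_y$ to $z_x$, $z_y/\lambda$,
$(z_y/\lambda)_y$. For both choices of $z$, the latter three vectors are
linearly independent, and hence so are the former. Thus the span $\nu$
of $f_x$ and $V$ extends the tangent planes smoothly, and its derivative
in the null direction does not vanish. So $f$ is a wave front.
\end{proof}

The orientability in Theorem~\ref{thm:K}, and the exclusion of closed
null curves in Corollary~\ref{cor:surface}, cannot be dropped.

\begin{Exa}
For $0<c<1$, consider the Kossowski metric $dx^2+c^2x^2dy^2$ on the
M\"obius band obtained by identifying $(x,y)$ with $(-x,y+\pi)$. Its
germ along $x=0$ extends to a Kossowski metric on the projective plane.
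A realization $f$ would be constant on $x=0$ and would satisfy
$|f(x,y)-f(x,y')|\le c|x||y-y'|$. Then $f_x(0,y)$, $0\le y\le\pi$, would
be a curve of length at most $c\pi$ joining two antipodal points of the
unit sphere, which is impossible.
\end{Exa}

Without the assumption on the corank, the analogue of (B) is that
$|\Gamma(X,X,Y)|\le C|X|^2\inner YY^{1/2}$ for constant vector fields
$X$ and $Y$. This is not sufficient, even for a polynomial metric with
an isolated singular point.

\begin{Exa}
On the $uv$-plane, put $\rho:=r^2=u^2+v^2$,
$\alpha:=\rho\,(u\,dv-v\,du)$ and
\[
 d\sigma^2:=(d\rho+\alpha)^2+\alpha^2.
\]
The square of a $1$-form $\theta$ contributes
$(\partial_X\theta)(X)\,\theta(Y)+\theta(X)\,d\theta(X,Y)$ to
$\Gamma(X,X,Y)$. Since $d\alpha=2\,d\rho\wedge\alpha/\rho$, the above
inequality holds near the origin.

The circle of radius $r$ has length $O(r^4)$, and
$d\sigma^2=(d\rho)^2/2$ along the spirals $d\rho+2\alpha=0$. So the
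points $(r,0)$ and $((1+c)r,0)$ are joined by a path of length
$(2c+c^2)r^2/\sqrt2+O(r^4)$. A $C^{1,1}$-realization has
$|f_u(r,0)|=2r$, so their images would be at distance at least
$(2c-Cc^2)r^2$. For small $c$ and $r\to0$, this is a contradiction.
\end{Exa}

\begin{Rmk}
We do not know whether the assumption of finite type can be removed from
Theorem~\ref{thm:local} when $n\ge3$.
\end{Rmk}

\appendix
\section{Nash's theorem and other known results}

\begin{Fact}[Nash \cite{N}, G\"unther \cite{Gu}]\label{fact:nash}
Each smooth Riemannian metric on a closed $n$-manifold is induced by a
smooth embedding $f$ into $\R^N$, with $N$ depending only on $n$, such
that every smooth metric sufficiently $C^3$-close to it is induced by a
map $C^2$-close to $f$.
\end{Fact}

By extension to a torus, this applies near any compact subset of $\R^n$.
By the Arzel\`a-Ascoli theorem, a family of metrics which is uniformly
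positive definite and bounded in $C^\infty$ has realizations in $\R^N$
which are bounded in $C^2$.

\begin{Fact}[Glaeser \cite{Gl}, Bochnak-Risler \cite{BR}]
\label{fact:positive}
A non-negative smooth function $G$ locally satisfies $|dG|^2\le CG$. A
non-negative real analytic function germ of two variables is a sum of
squares of real analytic germs.
\end{Fact}

Let $\mathcal E$ be the ring of smooth function germs at $0\in\R^n$. A
smooth germ $F:(\R^n,0)\to(\R^n,0)$ is {\it finite\/} if
$\mathcal E/(F_1,\dots,F_n)$ has finite dimension. Its {\it ramification
module\/} consists of those $\phi\in\mathcal E$ for which
$d\phi\in\sum\mathcal E\,dF_i$.

\begin{Fact}[Ishikawa {\cite[Theorem 9.2]{I}}]\label{fact:ishikawa}
If $F$ is finite and of corank at most one, then its ramification module
is finitely generated over $F^*\mathcal E$.
\end{Fact}

\begin{Fact}[Schwartz \cite{S}]\label{fact:schwartz}
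A minimal set of a $C^2$-flow on a closed connected surface is a
stationary point, a closed orbit, or the whole surface.
\end{Fact}

\end{document}
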